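\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\sd}{\bigtriangleup}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the classification of non-free p.m.p.\ boolean
actions of ergodic full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

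\begin{document}
\maketitle

\begin{abstract}
Carderi, Giraud and Le Ma\^itre proved that every p.m.p.\ boolean action of an
ergodic full group splits into a free part and support-preserving extensions of
symmetric powers of the standard action. We give a short and elementary proof of
their theorem. It needs neither automatic continuity nor a classification of
invariant random subgroups, and it uses no topology on the group. The main step
is a pigeonhole argument in dihedral subgroups, which shows that the support of
the image of an involution is determined by the support of that involution.
\end{abstract}

\section{Introduction}

\subsection{General context}

Let $(X,\mu)$ be an atomless standard probability space, and let $\Aut(X,\mu)$
be its group of p.m.p.\ (probability measure-preserving) bijections modulo null
sets. Following Dye \cite{Dye59}, one calls a subgroup $\G\leq\Aut(X,\mu)$
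\textbf{full} if it contains every $T\in\Aut(X,\mu)$ which agrees with an element
of $\G$ on each piece of some countable measurable partition of $X$. It is
\textbf{ergodic} if every $\G$-invariant set is null or conull. The main examples
are the full groups of ergodic p.m.p.\ equivalence relations and $\Aut(X,\mu)$
itself.

Such a group remembers the space it acts on: by Dye's reconstruction theorem
\cite{Dye63}, isomorphisms between ergodic full groups are conjugations. Matte
Bon \cite{MB} went from isomorphisms to homomorphisms in the case of topological
full groups, and found that symmetric powers of the underlying space account for
the non-free behaviour. The measurable counterpart of his theorem is due to
Carderi, Giraud and Le Ma\^itre \cite{CGL}. They derive from it rigidity results
for homomorphisms between full groups, as well as a characterization of property
(T) for equivalence relations. The purpose of this note is to prove their theorem
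directly.

\subsection{Results}

A \textbf{boolean action} of $\G$ on a standard probability space $(Y,\nu)$ is a
homomorphism of abstract groups $\rho\colon\G\to\Aut(Y,\nu)$. For instance, $\G$
acts coordinatewise on the \textbf{symmetric power}
$X^{\odot n}=X^n/\mathfrak S_n$, which carries the image $\mu^{\odot n}$ of the
product measure. We denote this action by $\iota^{\odot n}$.

\begin{thmi}[{\cite[Thm.~1]{CGL}}]\label{thm:main}
Let $\rho$ be a boolean action on $(Y,\nu)$ of an ergodic full group
$\G\leq\Aut(X,\mu)$. Up to null sets, $Y$ has exactly one partition into
$\rho(\G)$-invariant measurable sets $Y_0,Y_1,\dots,Y_\infty$, some of which may
be null, with the following properties.
\begin{enumerate}
\item Every $\rho(T)$ is the identity on $Y_0$.
\item For $1\leq n<\infty$ with $\nu(Y_n)>0$, there is a measure-preserving map
$\pi_n$ from $Y_n$, with its normalized measure, to
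$(X^{\odot n},\mu^{\odot n})$ such that for every $T\in\G$ and almost every
$y\in Y_n$:
\begin{enumerate}
\item $\pi_n(\rho(T)y)=\iota^{\odot n}(T)\pi_n(y)$;
\item if $\iota^{\odot n}(T)\pi_n(y)=\pi_n(y)$, then $\rho(T)y=y$.
\end{enumerate}
\item For every $T\in\G\setminus\{\id\}$, almost no point of $Y_\infty$ is fixed
by $\rho(T)$.
\end{enumerate}
The maps $\pi_n$ are also unique up to null sets.
\end{thmi}

The proof in \cite{CGL}, which is the only earlier one we know of, restricts
$\rho$ to a copy of the dyadic symmetric group and applies the classification of
its invariant random subgroups by Thomas and Tucker-Drob \cite{TT}. The
conclusion is then carried over to $\G$ by means of the automatic continuity
theorem of Kittrell and Tsankov \cite{KT}, the simplicity of $\G$, a description
of its SIN group topologies, and the computation of a character through
Rokhlin's lemma.

We use none of these. We quote only two basic facts about full groups, both of
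which are also needed in \cite{CGL}: an ergodic full group is transitive on sets
of a given measure, and a full group is generated by its involutions. Our
starting point is the following statement, a form of which is obtained near the
end of the original proof \cite[Sec.~4.4]{CGL}.

\begin{thmi}\label{thm:support}
Let $\rho$ be a boolean action of an ergodic full group $\G$, and let $U\in\G$ be
an involution. If $T\in\G$ satisfies $\supp T\subseteq\supp U$, then
$\supp\rho(T)\subseteq\supp\rho(U)$.
\end{thmi}

Here is the idea. For $p$ prime, any two of the $p$ reflections of the dihedral
group of order $2p$ generate it. So in a p.m.p.\ action, the fixed sets of these
reflections are disjoint outside a common core, and each of them exceeds the core
by a set of measure at most $1/p$. An ergodic full group has so many dihedral
subgroups that letting $p\to\infty$ gives Theorem~\ref{thm:support}.

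We can then attach to each $A\subseteq X$ the fixed set $\Phi(A)\subseteq Y$ of
any involution with support $A$. The map $\Phi$ turns unions into intersections,
so $\Phi(A)$ can be read as the event that a random subset of $X$ misses $A$.
Counting shows that this random set is a sample of $n$ independent points when it
has finite cardinality $n$, and that the action is free where it is infinite.

Several ideas below have antecedents. Encoding sets by involutions is the
classical approach to reconstruction theorems, see \cite{Dye63} and
\cite[\S384]{Fre}. The overall plan, which is to show that stabilizers contain
all elements supported away from a random closed set and then to find the law of
this set, is the one followed by Zheng \cite{Zhe} for invariant random subgroups
of topological full groups. She uses a double commutator lemma and conditional
distributions, and like her we rely on the fact that a probability space has no
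room for many disjoint translates of a set. Dudko and Medynets \cite{DM} prove a
related dependence on supports for characters of full groups of Cantor minimal
systems, through a continuity theorem for representations. The count in
Section~\ref{sec:random set} is the usual argument showing that exchangeable
simple point processes are mixed binomial, see \cite[Chap.~1]{Kal}. Producing
involutions as commutators is standard, and is also done in
\cite[Sec.~4.3]{CGL}. What we believe to be new is the dihedral proof of
Theorem~\ref{thm:support}, and the resulting direct route to
Theorem~\ref{thm:main}.

\section{Boolean actions}

Sets are measurable, and relations between sets or between maps hold up to null
sets. We write $\Fix T$ for the set of fixed points of $T$ and $\supp T$ for its
complement. Transformations with disjoint supports commute.

From now on we fix an ergodic full group $\G\leq\Aut(X,\mu)$ and a boolean action
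$\rho\colon\G\to\Aut(Y,\nu)$, and we abbreviate
\[
F(T)\coloneqq\Fix\rho(T)\subseteq Y .
\]
Two rules will be used without comment: $\rho(T)F(U)=F(TUT\inv)$, and
$F(T)\cap F(U)\subseteq F(S)$ whenever $S$ lies in the group generated by $T$ and
$U$.

Since all atomless standard probability spaces are isomorphic, we take
$X=\{0,1\}^\N$ with the fair coin-tossing measure. Almost every $n$-tuple has
distinct entries, so we regard $X^{\odot n}$ as the standard Borel space of
$n$-element subsets $K$ of $X$, with $\iota^{\odot n}(T)K=T(K)$. We also put
$X^{\odot0}=\{\emptyset\}$. For $A\subseteq X$ we have, with the convention
$0^0=1$,
\begin{equation}\label{eq:avoid}
\mu^{\odot n}(\{K\colon K\cap A=\emptyset\})=(1-\mu(A))^n .
\end{equation}

\begin{lemma}\label{lem:sym}
Let $0\leq n<\infty$.
\begin{enumerate}[(i)]
\item The sets $\{K\colon K\cap O=\emptyset\}$, for $O\subseteq X$ clopen,
generate the Borel $\sigma$-algebra of $X^{\odot n}$. A probability measure is
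determined by its values on them.
\item Let $T\in\Aut(X,\mu)$. For almost every $K\in X^{\odot n}$, we have
$T(K)=K$ if and only if $K\cap\supp T=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets in (i) form a countable family of Borel sets which separates points, so
they generate the $\sigma$-algebra. This family is stable under finite
intersections, which gives the second assertion. For (ii), Fubini's theorem shows
that almost every $(x_1,\dots,x_n)$ satisfies $Tx_i\neq x_j$ for all $i\neq j$.
If $T$ permutes the entries of such a tuple, it fixes each of them.
\end{proof}

\section{Ergodic full groups}

For $A\subseteq X$, let $\G_A$ be the full group of all $T\in\G$ such that
$\supp T\subseteq A$. We count the identity as an involution. Here are the two
results that we quote.

\begin{proposition}[{Dye \cite[Lem.~3.2]{Dye59}}]\label{prop:dye}
If $A,B\subseteq X$ have the same measure, then $T(A)=B$ for some $T\in\G$.
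\end{proposition}

\begin{theorem}[{Ryzhikov \cite{Ryz85,Ryz93}, see also \cite[\S382]{Fre}}]
\label{thm:ryz}
Each $T\in\Aut(X,\mu)$ is a product of three involutions taken from the smallest
full group containing $T$. In particular, $\G_A$ is generated by its involutions
for every $A\subseteq X$.
\end{theorem}

\begin{definition}
An involution $U$ \textbf{exchanges} $C$ and $D$ if $\supp U=C\sqcup D$ and
$U(C)=D$.
\end{definition}

Every involution $U$ exchanges some pair of sets: take $C=\{x\colon x<Ux\}$ for
the lexicographic order. Conversely, two disjoint sets $C,D$ of equal measure are
exchanged by an element of $\G$: pick $T\in\G$ with $T(C)=D$, and use $T$ on $C$
and $T\inv$ on $D$. In particular, every subset of $X$ is the support of an
involution in $\G$. The same cutting and pasting puts any involution inside a
finite group of our choice.

\begin{lemma}\label{lem:finite}
Let $V\in\G$ be an involution, let $\Gamma$ be a finite group, and let
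$v\in\Gamma$ have order $2$. There are a homomorphism
$\theta\colon\Gamma\to\G_{\supp V}$ with $\theta(v)=V$ and a partition
$(B_\delta)_{\delta\in\Gamma}$ of $\supp V$ such that
$\theta(\gamma)B_\delta=B_{\gamma\delta}$ for all $\gamma,\delta\in\Gamma$.
\end{lemma}

\begin{proof}
Write $\supp V=C\sqcup V(C)$, and let $\Lambda\subseteq\Gamma$ contain exactly
one element of each pair $\{\delta,v\delta\}$. Cut $C$ into sets
$(B_\delta)_{\delta\in\Lambda}$ of equal measure, and let $B$ be one of them. For
$\delta\in\Lambda$, choose $T_\delta\in\G$ with $T_\delta(B)=B_\delta$, and put
$T_{v\delta}=VT_\delta$ and $B_{v\delta}=V(B_\delta)$. It remains to define
$\theta(\gamma)$ as $T_{\gamma\delta}T_\delta\inv$ on $B_\delta$ for each
$\delta\in\Gamma$, and as the identity outside $\supp V$.
\end{proof}

\section{Support dependency for involutions}

In this section we prove Theorem~\ref{thm:support}. It will follow from a special
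case.

\begin{proposition}\label{prop:exchange}
If $U,U'\in\G$ both exchange $C$ and $D$, then $F(U)=F(U')$.
\end{proposition}

\subsection{A pigeonhole argument in dihedral groups}

\begin{lemma}\label{lem:dihedral}
Suppose that $U\in\G$ exchanges $C$ and $D$. Let $p$ be a prime, and let
$R\in\G_C$ satisfy $R^p=\id$. Then $\nu(\rho(R)F(U)\sd F(U))\leq 2/p$.
\end{lemma}

\begin{proof}
Put $Q=R\cdot(UR\inv U)$, and $U_i=R^iUR^{-i}$ for $i\in\Z/p\Z$. The two factors
of $Q$ are supported in $C$ and in $D$ respectively, so they commute. Hence
$Q^p=\id$ and $Q^i=R^iUR^{-i}U$, that is, $U_i=Q^iU$. If $i\neq j$, then $Q$ is a
power of $U_iU_j\inv=Q^{i-j}$ because $p$ is prime. Thus $U_i$ and $U_j$ generate
the same group as $Q$ and $U$, and
\[
F(U_i)\cap F(U_j)=Z\coloneqq F(Q)\cap F(U)\qquad\text{for all }i\neq j .
\]
The $p$ sets $F(U_i)\setminus Z$ are therefore pairwise disjoint. Since $U_i$ is
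conjugate to $U$, they all have measure $\nu(F(U))-\nu(Z)$, and this number must
be at most $1/p$. Finally, $\rho(R)F(U)\sd F(U)=F(U_1)\sd F(U_0)$ is the union of
two of these sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
For $T\in\G_C$, let $\ell(T)=\nu(\rho(T)F(U)\sd F(U))$. The triangle inequality
gives $\ell(ST)\leq\ell(S)+\ell(T)$.

Let $V\in\G_C$ be an involution and let $p\geq5$ be a prime. In $\mathfrak S_p$,
with $c=(1\,2\,\cdots\,p)$ and $t=(1\,3)$, we have
\[
(1\,3)(2\,4)=t\,(ctc\inv)=(tct)\,c\inv ,
\]
which is a product of two $p$-cycles. Applying Lemma~\ref{lem:finite} to this
element of order $2$, we get $V=R_1R_2$ with $R_1,R_2\in\G_C$ and
$R_1^p=R_2^p=\id$. So $\ell(V)\leq4/p$ by Lemma~\ref{lem:dihedral}. As $p$ is
arbitrarily large, $\ell(V)=0$. By Theorem~\ref{thm:ryz}, $\ell$ vanishes on all
of $\G_C$.

Now let $T\in\G_C$ be equal to $U'U$ on $C$. The involutions $TUT\inv$ and $U'$
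both exchange $C$ and $D$, and they agree on $D$, so they are equal. Hence
$F(U')=\rho(T)F(U)=F(U)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:support}}

We first deal with restrictions of an involution.

\begin{lemma}\label{lem:restrict}
If $V,W\in\G$ are involutions with disjoint supports, then
$F(VW)\subseteq F(V)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:finite} to $V$ and the Klein four-group $\{e,a,b,v\}$, where
$v=ab$. Both $V=\theta(v)$ and $\theta(a)$ exchange $B_e\cup B_b$ and
$B_v\cup B_a$. Adding to these two sets a pair of sets exchanged by $W$, we get a
pair exchanged by both $VW$ and $\theta(a)W$. So $F(VW)=F(\theta(a)W)$ by
Proposition~\ref{prop:exchange}, and symmetrically $F(VW)=F(\theta(b)W)$. The
lemma follows, since $V=(\theta(a)W)(\theta(b)W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $U$ exchange $C$ and $D$. We must show that $F(U)\subseteq F(T)$ for all
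$T\in\G_{C\cup D}$, and by Theorem~\ref{thm:ryz} we may assume that $T$ is an
involution. Sorting the two-point orbits of $T$ according to whether they lie in
$C$, lie in $D$, or meet both, we write $T=T_CT_DT'$. Here $T_C\in\G_C$ and
$T_D\in\G_D$ are involutions, and $T'\in\G$ exchanges some $C'\subseteq C$ and
$D'\subseteq D$. We treat the three factors separately.

The sets $C\setminus C'$ and $D\setminus D'$ have the same measure, so some
$W\in\G$ exchanges them. Then $T'W$ exchanges $C$ and $D$, and
Proposition~\ref{prop:exchange} and Lemma~\ref{lem:restrict} give
$F(U)=F(T'W)\subseteq F(T')$.

Next, $T_CUT_C$ exchanges $C$ and $D$, so $F(T_CUT_C)=F(U)$. Multiplying by $U$,
we obtain
\[
F(U)\subseteq F\big(T_C\cdot(UT_CU)\big)\subseteq F(T_C),
\]
where the second inclusion is Lemma~\ref{lem:restrict}, as $UT_CU$ is an
involution supported in $D$. Symmetrically, $F(U)\subseteq F(T_D)$.
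\end{proof}

\section{Factorization onto symmetric powers}

For $A\subseteq X$, choose an involution $U\in\G$ with support $A$ and put
$\Phi(A)\coloneqq F(U)$. By Theorem~\ref{thm:support}, this set does not depend
on the choice of $U$, and it decreases when $A$ increases. Clearly
$\Phi(\emptyset)=Y$. For all $T\in\G$ and $A,B\subseteq X$ we have
\begin{align}
\Phi(\supp T)&\subseteq F(T),\label{eq:supp}\\
\rho(T)\Phi(A)&=\Phi(T(A)),\label{eq:equiv}\\
\Phi(A\cup B)&=\Phi(A)\cap\Phi(B).\label{eq:union}
\end{align}
Indeed, \eqref{eq:supp} is Theorem~\ref{thm:support}, and \eqref{eq:equiv} comes
from conjugating $U$ by $T$. In \eqref{eq:union}, the inclusion $\subseteq$ is
monotonicity. For the other one, take involutions $U,V\in\G$ with supports $A$
and $B\setminus A$; then
$\Phi(A)\cap\Phi(B)\subseteq F(U)\cap F(V)\subseteq F(UV)=\Phi(A\cup B)$.

\subsection{The random finite set}\label{sec:random set}

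\begin{proposition}\label{prop:random set}
There are a partition $(Y_n)_{n=0,\dots,\infty}$ of $Y$ and a map $\pi$ from
$Y\setminus Y_\infty$ to the finite subsets of $X$ with the following properties.
For each finite $n$, the restriction of $\pi$ to $Y_n$ is a measurable map to
$X^{\odot n}$ which sends $\nu_{\restriction Y_n}$ to $\nu(Y_n)\mu^{\odot n}$.
For each non-null $A\subseteq X$,
\begin{equation}\label{eq:miss}
\Phi(A)=\{y\in Y\setminus Y_\infty\colon\pi(y)\cap A=\emptyset\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} There are only countably many clopen sets
$O\subseteq X$. So we can fix representatives of the sets $\Phi(O)$ and discard a
null subset of $Y$, in such a way that $\Phi(\emptyset)=Y$ and \eqref{eq:union}
hold exactly for clopen sets. Let $\mathcal C_m$ be the partition of $X$ into the
$2^m$ cylinders of length $m$. For $y\in Y$, put
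\[
H_m(y)=\{C\in\mathcal C_m\colon y\notin\Phi(C)\},\qquad N_m(y)=|H_m(y)|,\qquad
\pi(y)=\bigcap_m\ \bigcup_{C\in H_m(y)}C .
\]
By \eqref{eq:union}, a cylinder belongs to $H_m(y)$ if and only if at least one
of its two halves belongs to $H_{m+1}(y)$. It follows that $H_m(y)$ consists
exactly of the cylinders of length $m$ which meet $\pi(y)$. Hence $N_m(y)$ is
non-decreasing in $m$ with limit $|\pi(y)|\in\{0,1,\dots,\infty\}$, and for every
clopen set $O$,
\begin{equation}\label{eq:clopen}
y\in\Phi(O)\iff\pi(y)\cap O=\emptyset .
\end{equation}
Let $Y_n=\{y\colon\lim_m N_m(y)=n\}$. For finite $n$, the map
$\pi\colon Y_n\to X^{\odot n}$ is measurable by \eqref{eq:clopen} and
Lemma~\ref{lem:sym}(i).

\emph{Step 2: distribution.} By Proposition~\ref{prop:dye} and fullness, every
permutation $\sigma$ of $\mathcal C_m$ is induced by some $T\in\G$, and then
$H_m(\rho(T)y)=\sigma(H_m(y))$ almost everywhere by \eqref{eq:equiv}. So,
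conditionally on $N_m=k$, the set $H_m$ is uniformly distributed among the
$k$-element subsets of $\mathcal C_m$.

Let $O$ be a non-empty clopen set, and let $s=1-\mu(O)<1$. For large $m$, the
complement of $O$ is a union of $s2^m$ elements of $\mathcal C_m$. Therefore, for
$0\leq k\leq2^m$,
\[
\nu(\Phi(O)\cap\{N_m=k\})=\frac{\binom{s2^m}{k}}{\binom{2^m}{k}}\;\nu(\{N_m=k\}).
\]
The ratio of binomial coefficients is at most $s^k$, and it tends to $s^k$ as
$m\to\infty$. For finite $n$, the indicator function of $\{N_m=n\}$ converges
pointwise to that of $Y_n$, so
\[
\nu(\Phi(O)\cap Y_n)=s^n\,\nu(Y_n).
\]
In view of \eqref{eq:avoid}, \eqref{eq:clopen} and Lemma~\ref{lem:sym}(i), this
says that $\pi$ sends $\nu_{\restriction Y_n}$ to $\nu(Y_n)\mu^{\odot n}$.
Summing over $k\geq n$ instead, we get $\nu(\Phi(O)\cap\{N_m\geq n\})\leq s^n$.
Letting $m\to\infty$ and then $n\to\infty$ shows that $\Phi(O)\cap Y_\infty$ is
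null. Together with \eqref{eq:clopen}, this proves \eqref{eq:miss} for non-empty
clopen sets.

\emph{Step 3: measurable sets.} Denote by $\Psi(A)$ the right-hand side of
\eqref{eq:miss}, and consider the continuous function
$f(t)=\sum_{n<\infty}\nu(Y_n)(1-t)^n$ on $[0,1]$. By Step 2 and \eqref{eq:avoid},
$\nu(\Psi(A))=f(\mu(A))$ for all $A$. On the other hand, $\nu(\Phi(A))$ is a
non-increasing function of $\mu(A)$, by Proposition~\ref{prop:dye},
\eqref{eq:equiv} and \eqref{eq:union}. By Step 2, this monotone function agrees
with $f$ at the dyadic rationals of $(0,1]$, hence on all of $(0,1]$.

Now let $A$ be non-null and let $O$ be non-empty and clopen. Both $\Phi$ and
$\Psi$ turn unions into intersections, so the sets $\Phi(A)\sd\Phi(O)$ and
$\Psi(A)\sd\Psi(O)$ both have measure
\[
f(\mu(A))+f(\mu(O))-2f(\mu(A\cup O)).
\]
This can be made arbitrarily small by choosing $O$ with $\mu(A\sd O)$ small.
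Since $\Phi(O)=\Psi(O)$, we conclude that $\Phi(A)=\Psi(A)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

Take $(Y_n)$ and $\pi$ from Proposition~\ref{prop:random set}, and let $\pi_n$ be
the restriction of $\pi$ to $Y_n$. Below, $O$ ranges over the non-empty clopen
subsets of $X$. The complement of a finite set is a non-empty union of clopen
sets, so \eqref{eq:miss}, applied to these countably many sets $O$, gives
\begin{equation}\label{eq:recover}
Y\setminus Y_\infty=\bigcup_O\Phi(O),\qquad
\pi(y)=X\setminus\bigcup\{O\colon y\in\Phi(O)\}
\quad\text{for almost all }y\notin Y_\infty .
\end{equation}

\paragraph{Invariance and equivariance.}
Let $T\in\G$. Each set $\rho(T)\Phi(O)=\Phi(T(O))$ is disjoint from $Y_\infty$ by
\eqref{eq:miss}, so $Y\setminus Y_\infty$ is invariant by \eqref{eq:recover}. For
almost every $y\notin Y_\infty$ and all $O$, \eqref{eq:miss} and \eqref{eq:equiv}
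give
\begin{align*}
\pi(\rho(T)y)\cap O=\emptyset
&\iff\rho(T)y\in\Phi(O)\\
&\iff y\in\Phi(T\inv(O))\iff T(\pi(y))\cap O=\emptyset .
\end{align*}
Hence $\pi(\rho(T)y)=T(\pi(y))$. This proves 2(a), and it shows that each $Y_n$
is invariant.

\paragraph{Preservation of supports.}
Let $T\in\G\setminus\{\id\}$. For almost every $y\notin Y_\infty$ such that
$T(\pi(y))=\pi(y)$, Lemma~\ref{lem:sym}(ii) gives $\pi(y)\cap\supp T=\emptyset$.
Then $y\in\Phi(\supp T)\subseteq F(T)$ by \eqref{eq:miss} and \eqref{eq:supp}.
This proves 2(b). It also proves item 1, since $\pi(y)=\emptyset$ on $Y_0$.

\paragraph{The free part.}
By \eqref{eq:miss} and the definition of $\Phi$, the set $F(U)\cap Y_\infty$ is
null for every involution $U\neq\id$. Now let $T\in\G\setminus\{\id\}$ be
arbitrary. Choose a non-null set $B$ with $T(B)\cap B=\emptyset$, and non-trivial
involutions $V_1,V_2,\ldots\in\G_B$ with pairwise disjoint supports. Put
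$T_i=V_iTV_i$. For $i\neq j$, the involution $TV_iV_jT\inv$ is supported in
$T(B)$, so
\[
T_iT_j\inv=V_i\,(TV_iV_jT\inv)\,V_j=V_iV_j\cdot(TV_iV_jT\inv)
\]
is a non-trivial involution. As $F(T_i)\cap F(T_j)\subseteq F(T_iT_j\inv)$, the
infinitely many sets
\[
F(T_i)\cap Y_\infty=\rho(V_i)\big(F(T)\cap Y_\infty\big)
\]
are pairwise disjoint. They all have the same measure, so they are null. This
proves item 3.

\paragraph{Uniqueness.}
Suppose that $(Y_n')$ and $(\pi_n')$ also satisfy items 1--3. Let $\pi'$ be equal
to $\pi'_n$ on $Y_n'$ for $1\leq n<\infty$, and to $\emptyset$ on $Y_0'$. Given
$O$, take an involution $U\in\G$ with support $O$. By item 3, the set
$\Phi(O)=F(U)$ is disjoint from $Y_\infty'$. By items 1 and 2, almost every
$y\notin Y'_\infty$ belongs to $F(U)$ if and only if $U(\pi'(y))=\pi'(y)$, which
by Lemma~\ref{lem:sym}(ii) means that $\pi'(y)\cap O=\emptyset$. So $Y'_\infty$
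and $\pi'$ satisfy \eqref{eq:miss} for every $O$, and hence they satisfy
\eqref{eq:recover}. Therefore $Y'_\infty=Y_\infty$ and $\pi'=\pi$. Comparing
cardinalities gives $Y_n'=Y_n$ for every finite $n$, and
Theorem~\ref{thm:main} is proved.\qed

\end{document}
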